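\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}

\title{Automated Dynamic Mechanism Design, One Period at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zhang and Conitzer showed that an optimal mechanism for an unstructured dynamic environment with states $\cS$, actions $\cA$, horizon $T$ and $L$-bit parameters can be computed in time $\poly(|\cS|^T, |\cA|^T, L)$.
We give a short proof of this theorem that covers all of its payment and individual-rationality variants.
The proof describes the attainable payoffs by a recursion on polyhedral cones, and checks the recursion by two inductions, each involving a single period.
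It needs no probabilities of histories, no auxiliary game, no duality, and no separate revelation principle.
Its only outside ingredient is that linear programs can be solved in polynomial time.
\end{abstract}

\section{Introduction}

Suppose a city owns a ferry and leases it to an operator.
Only the operator sees the condition of the vessel.
Every season the operator files a report, and the city responds by setting the rent and choosing which repairs to make.
Repairs affect the future condition of the ferry, and the two parties value them differently, so the operator may distort its reports.
The city would like to commit to the rule that serves it best, given that the operator will respond strategically.

Zhang and Conitzer~\cite{ZC} proved that such a rule can be computed in polynomial time for any fixed number of seasons, whatever the valuations and the transition probabilities.
They use a linear program (LP) whose variables are scaled by the probabilities of entire histories.
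A lying agent can produce histories that a truthful one never would, so they give impossible transitions an artificial positive probability and then keep these transitions out of the utilities.
Five lemmas connect the resulting program to the design problem.
A later and more general approach, due to Zhang and Sandholm~\cite{ZS}, builds an extensive-form game with a mediator, proves a revelation principle and its converse, passes to the sequence form, and dualizes the deviating player's optimization problem.

Both arguments analyze the whole interaction at once.
Yet in any one season, the operator simply chooses from a menu.
Each item consists of a rent, a lottery over repairs, and a contract for the remaining seasons, and that contract matters only through its worth to each party in each state.
This suggests a question:

\medskip
\begin{framed}
\centering
\em Can the theorem be proved by reasoning about a single period?
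\end{framed}

\subsection{Our Results}

We give such a proof of the main theorem of~\cite{ZC} (Theorem~2 there, Theorem~\ref{thm:main} here).
In Section~\ref{sec:main} we define a cone $K_t$ of payoff vectors by a few linear conditions on $|\cS||\cA|$ members of $K_{t+1}$, and show the following.
\begin{itemize}
\item {\bf Mechanisms give points}: the payoffs of a mechanism against a best-responding agent lie in the cone, whether or not that agent is truthful (Lemma~\ref{lem:point}).
\item {\bf Points give mechanisms}: every normalized point of the cone is the payoff vector of a mechanism in which the truth is always a best report (Lemma~\ref{lem:mech}).
\end{itemize}
Expanding the recursion produces an LP of the required size.

Three features keep the argument short.
First, payoffs are recorded for every state and are never scaled by the probability of reaching it, so impossible transitions need no special device.
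Second, the recursion lets several states use the same menu item, so the work of the revelation principle is done by a substitution.
Third, a unit of money is a fixed point of the map that adds one period, which takes care of unbounded payments that follow actions of probability zero.

The contribution is the proof, and we claim no improvement in running time.
Once expanded, our LP is close to a rescaling of the one in~\cite{ZC}.

\subsection{Further Related Work}

\paragraph{Automated mechanism design.}
The LP approach to static randomized mechanisms is due to Conitzer and Sandholm~\cite{CS}, and each step of our recursion imposes their incentive constraints.
Papadimitriou et al.~\cite{PPPR} give an LP for dynamic auctions with constantly many agents and periods.
The model and the theorem considered here are those of~\cite{ZC}.

\paragraph{Recursive methods.}
Recursion on sets of continuation payoffs goes back to Abreu, Pearce and Stacchetti~\cite{APS}.
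The idea of recording a continuation utility for every private state, including states that the agent did not report, is due to Fernandes and Phelan~\cite{FP}.
Our cones are a finite-horizon, homogeneous version of such sets, and the substitution in Lemma~\ref{lem:point} is the one-period form of the revelation argument~\cite{Myerson}.

The closest algorithmic use of these ideas that we know is by Gan et al.~\cite{GMMR}.
They assume that the state is revealed after each period, and approximate two-dimensional payoff sets over long horizons.
They linearize by multiplying continuation payoffs by action probabilities, a device also familiar from disjunctive programming~\cite{Balas}, and we do the same.
They eliminate auxiliary variables to avoid exponential growth, and use boundedness to handle actions of probability zero.
Here the state stays private and the sets can be unbounded.
We keep the auxiliary variables and obtain an exact optimum.

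\paragraph{Equilibrium computation.}
Zhang and Sandholm~\cite{ZS} compute optimal communication equilibria of extensive-form games, with mechanism design among the applications, and Zhang et al.~\cite{ZF} solve the same program by learning in zero-sum games.
That framework allows many players.
Its main theorem concerns finite games with bounded utilities, so unbounded payments and participation constraints at all histories require further steps.
The weights in our LP form a realization plan in the sense of the sequence form~\cite{vS}, although the proof uses no facts about that representation.

\section{Preliminaries}

We use the model of~\cite{ZC}, with mechanisms written recursively.

\paragraph{Dynamic environments.}
An environment has periods $1, \dots, T$, a finite set $\cS$ of states, and a finite set $\cA$ of actions.
The first state is drawn from a distribution $P_0$.
If the principal takes action $a$ in state $s$ in period $t$, then the agent receives value $v^A_t(s,a)$, the principal receives value $v^P_t(s,a)$, and the next state is $s'$ with probability $P_t(s,a,s')$.
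Both parties see the actions, but only the agent sees the states.
Each of these parameters is a rational number of at most $L$ bits.
We exclude the trivial case $|\cS| = |\cA| = 1$.
For $f \in \R^{\cS}$, write $\E f = \sum_s P_0(s) f(s)$.
Inequalities between vectors are coordinatewise.

\paragraph{Dynamic mechanisms.}
Let $C$ be the set of permitted payments from the agent to the principal.
It is one of $\{0\}$, $[0,\infty)$ and $\R$, so it is closed under addition and nonnegative scaling.
There is one $(T+1)$-mechanism, which does nothing.
For $t \le T$, a {\em $t$-mechanism} $M$ specifies, for each report $r \in \cS$,
\begin{itemize}
\item a payment $p_r \in C$ and a distribution $\pi_r$ of the action in period $t$, and
\item for each $a \in \cA$, a $(t+1)$-mechanism $M_{r,a}$, which takes over if $a$ is drawn.
\end{itemize}
The {\em continuations} of $M$ are $M$ itself and the continuations of all the $M_{r,a}$.
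A {\em mechanism} is a $1$-mechanism.
Its continuations are indexed by the histories $h$ of reports and actions, and listing their lotteries and payments gives exactly the tables $\pi(h,r)$ and $p(h,r)$ of~\cite{ZC}.

\paragraph{Utilities and incentive compatibility.}
The agent's utility is total value minus total payment, and the principal's is total value plus total payment.
Let $u^A_M(s)$ and $u^P_M(s)$ be their expectations when the $t$-mechanism $M$ starts in state $s$ and all reports are true.
A {\em reporting strategy} chooses each report as a function of the states and actions so far.
A mechanism $M$ is {\em incentive-compatible} (IC) if, with the first state drawn from $P_0$, no reporting strategy gives the agent expected utility above $\E u^A_M$.

\paragraph{Individual rationality.}
A mechanism $M$ is {\em overall individually rational} (overall IR) if $\E u^A_M \ge 0$.
A $t$-mechanism is {\em dynamic IR} if $u^A_N \ge 0$ for each of its continuations $N$, reachable or not.
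The design problem is to maximize $\E u^P_M$ over the IC mechanisms that meet a given requirement: no IR, overall IR, or dynamic IR.
When dynamic IR is required, we call a $t$-mechanism {\em admissible} if it is dynamic IR.
In the other two cases, every $t$-mechanism is admissible.

\paragraph{Linear programming.}
We use one outside result~\cite{Khachiyan,Schrijver}.
Given a rational LP, one can, in time polynomial in its encoding length, either find an optimal solution or determine that the LP is infeasible or that it is unbounded.

\section{Computation of Optimal Mechanisms}
\label{sec:main}

This section defines the cones, relates them to mechanisms, and derives the algorithm.
The two lemmas and the theorem are proved in Appendix~\ref{app:proofs}.

\subsection{A Recursion for Attainable Payoffs}

\paragraph{Payoff vectors.}
A {\em payoff vector} is a triple $z = (z^0, z^A, z^P) \in \R \times \R^{\cS} \times \R^{\cS}$.
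We call $z^0$ its {\em weight}, and write $z[s] = (z^0, z^A(s), z^P(s))$.
A vector of weight $1$ lists the worth of a contract to each party in each state, and scaling the vector corresponds to awarding the contract with some probability.

One unit of payment is represented by $e = (0, -\mathbf{1}, \mathbf{1})$.
Taking action $a$ in period $t$ and then continuing with $z$ is represented by the linear map $F_{t,a}$, where
\[
(F_{t,a} z)^0 = z^0, \qquad
(F_{t,a} z)^i(s) = z^0 \, v^i_t(s,a) + \sum_{s'} P_t(s,a,s') \, z^i(s') \quad \text{for } i \in \{A,P\}.
\]
Transition probabilities sum to $1$, so
\begin{equation}
F_{t,a}\, e = e. \label{eq:money}
\end{equation}

\paragraph{The cones.}
Figure~\ref{fig:cones} defines the sets $K_{T+1}, \dots, K_1$.
The vector $o_r$ is the menu item intended for state $r$.
Condition~\eqref{eq:keep} says that it delivers the promised payoffs in that state.
Condition~\eqref{eq:ic} says that in no state does it give the agent more than was promised.
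All conditions are homogeneous, so each $K_t$ is closed under nonnegative scaling.

\begin{figure}[ht]
\begin{framed}
Let $K_{T+1} = \{(m, \mathbf{0}, \mathbf{0}) : m \ge 0\}$.
For $t \le T$, a payoff vector $z$ belongs to $K_t$ if there are $y_r \in C$ and $z_{r,a} \in K_{t+1}$, for $r \in \cS$ and $a \in \cA$, such that the vectors
\[
o_r = y_r \, e + \sum_{a} F_{t,a} \, z_{r,a}
\]
satisfy
\begin{align}
o_r[r] &= z[r] && \text{for all } r \in \cS, \label{eq:keep} \\
o_r^A &\le z^A && \text{for all } r \in \cS, \label{eq:ic} \\
z^A &\ge 0 && \text{if dynamic IR is required.} \label{eq:ir}
\end{align}
\end{framed}
\caption{The cones of attainable payoff vectors.}
\label{fig:cones}
\end{figure}

\paragraph{Best responses.}
Backward induction assigns to each $t$-mechanism $M$ a payoff vector $z_M$ of weight $1$.
For $t = T+1$, let $z_M = (1, \mathbf{0}, \mathbf{0})$.
For $t \le T$, let
\begin{equation}
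q_{M,r} = p_r \, e + \sum_a \pi_r(a) \, F_{t,a} \, z_{M_{r,a}}, \qquad
b_M(s) \in \operatorname*{argmax}_{r} \, q_{M,r}^A(s), \qquad
z_M[s] = q_{M,b_M(s)}[s]. \label{eq:best}
\end{equation}
Ties are broken in favor of the true state $s$, and otherwise in a fixed order.
The {\em best response} reports $b_N(s)$ when the current continuation is $N$ and the state is $s$.

By induction, the best response yields expected utilities $z_M^A(s)$ and $z_M^P(s)$ from state $s$, while any strategy that starts by reporting $r$ gives the agent at most $q_{M,r}^A(s) \le z_M^A(s)$.
So the best response is optimal for the agent, and in particular
\begin{equation}
z_M^A(s) \ge q_{M,s}^A(s) \ge u_M^A(s). \label{eq:chain}
\end{equation}
Call $M$ {\em truthful} if the best response reports the true state in every continuation and every state.
In that case $z_M = (1, u_M^A, u_M^P)$, and if $t = 1$, then $M$ is IC.

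\paragraph{From mechanisms to points.}
Given any menu, we can assign to each state the item that the agent would pick there.
This gives the first lemma.

\begin{lemma}
\label{lem:point}
If $M$ is an admissible $t$-mechanism, then $z_M \in K_t$.
\end{lemma}

\paragraph{From points to mechanisms.}
In the other direction, we divide by the weight.
A vector of weight zero cannot be normalized, but it turns out to be a pure payment, and by~\eqref{eq:money} it can be collected one period earlier.

\begin{lemma}
\label{lem:mech}
Every $z \in K_t$ satisfies one of the following:
\begin{itemize}
\item $z^0 = 0$, and $z = c\,e$ for some $c \in C$;
\item $z^0 > 0$, and $z = z^0 z_M$ for some admissible and truthful $t$-mechanism $M$.
\end{itemize}
\end{lemma}

\paragraph{The algorithm.}
Expand the recursion and solve
\begin{equation}
\max \ \E z^P \quad \text{subject to} \quad z \in K_1, \quad z^0 = 1, \quad \text{and } \E z^A \ge 0 \text{ if overall IR is required.} \label{eq:lp}
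\end{equation}
Then output the mechanism that the proof of Lemma~\ref{lem:mech} builds from the solution.

\begin{theorem}[Zhang and Conitzer~\cite{ZC}]
\label{thm:main}
Let payments be forbidden, nonnegative, or unrestricted, and let the requirement be no IR, overall IR, or dynamic IR.
In time $\poly(|\cS|^T, |\cA|^T, L)$, one can compute an optimal IC mechanism that meets the requirement, or correctly report that the design problem is infeasible or that it is unbounded.
\end{theorem}

\paragraph{Events of probability zero.}
The proof covers two degenerate cases that the argument in~\cite{ZC} passes over.
Neither affects the truth of the theorem.
First, an IC mechanism may reward lying in a state of probability zero, and then it violates the incentive constraints of the LP in~\cite{ZC}.
This is why Lemma~\ref{lem:point} is stated for best responses.
Second, an optimal LP solution may collect money after an action that is never taken.
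For example, take one state, two periods, two actions $a$ and $a'$, nonnegative payments and overall IR.
Let the agent have value $1$ for $a$ in period $1$, and let all other values be $0$.
Both LPs have an optimal solution that plays $a$ and records a scaled payment of $1$ after $a'$.
Setting the payments at unreachable histories to zero loses this revenue, whereas Lemma~\ref{lem:mech} moves it to period $1$.

\subsection{Customizing the Recursion}

Zhang and Conitzer also discuss variants that go beyond their theorem.
The proof adapts directly to the following ones.
\begin{itemize}
\item {\bf Other valuations of money}: if a unit of payment is worth $\lambda$ to the principal, take $e = (0, -\mathbf{1}, \lambda \mathbf{1})$.
\item {\bf Bounded payments}: to confine the payments of period $t$ to $[\alpha_t, \beta_t]$, replace $y_r \in C$ by $\alpha_t z^0 \le y_r \le \beta_t z^0$.
The first case of Lemma~\ref{lem:mech} becomes $z = 0$.
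\item {\bf Discounting}: if the agent discounts by $\delta \in (0,1)$, multiply the sum in $(F_{t,a}z)^A$ by $\delta$.
Identity~\eqref{eq:money} then fails, but it is used only for nonzero vectors of weight zero.
There are none when payments are forbidden, bounded, or nonnegative under dynamic IR, so the proof applies in these cases.
\end{itemize}

\section{Conclusion}

The attainable payoffs of a dynamic mechanism arise from applying the static incentive constraints $T$ times, each time to a menu built from the payoffs of the next period.
Each application uses $|\cS||\cA|$ copies of the preceding description, which accounts for the running time in the theorem of Zhang and Conitzer.

\appendix

\section{Omitted Proofs from Section~\ref{sec:main}}
\label{app:proofs}

Both lemmas are immediate for $t = T+1$.
In their proofs we take $t \le T$ and assume the statement for $t+1$.

\begin{proof}[Proof of Lemma~\ref{lem:point}]
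Write $b = b_M$, and take
\[
y_r = p_{b(r)}, \qquad z_{r,a} = \pi_{b(r)}(a) \, z_{M_{b(r),a}}.
\]
Continuations of $M$ are admissible, so $z_{r,a} \in K_{t+1}$ by induction and scaling.
With these choices, $o_r = q_{M,b(r)}$.
Condition~\eqref{eq:keep} is then the definition of $z_M$, and~\eqref{eq:ic} holds because $z_M^A$ is the coordinatewise maximum of the $q_{M,r}^A$.
If dynamic IR is required, then $z_M^A \ge u_M^A \ge 0$ by~\eqref{eq:chain}, which gives~\eqref{eq:ir}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mech}]
Let $y_r$ and $z_{r,a}$ be as in Figure~\ref{fig:cones}.
The weights $z_{r,a}^0$ are nonnegative by induction, and~\eqref{eq:keep} gives $\sum_a z_{r,a}^0 = z^0$ for every $r$.
Thus $z^0 \ge 0$.

If some $z_{r,a}$ has weight zero, then by induction it equals $c\,e$ with $c \in C$.
Replace it by $0$ and add $c$ to $y_r$.
This keeps $y_r$ in $C$, and by~\eqref{eq:money} it leaves $o_r$ unchanged.
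So we may assume that every $z_{r,a}$ of weight zero is $0$.

Suppose $z^0 = 0$.
Then all the $z_{r,a}$ vanish, and $o_r = y_r e$.
By~\eqref{eq:ic} and~\eqref{eq:keep}, we have $-y_r \le z^A(s) = -y_s$ for all $r$ and $s$.
Hence the $y_r$ have a common value $c \in C$, and~\eqref{eq:keep} gives $z = c\,e$.

Suppose $z^0 > 0$.
Define $M$ by
\[
p_r = y_r / z^0 \in C, \qquad \pi_r(a) = z_{r,a}^0 / z^0.
\]
If $\pi_r(a) > 0$, let $M_{r,a}$ be the admissible and truthful $(t+1)$-mechanism that induction provides for $z_{r,a}$.
Otherwise, let it be a copy of some $M_{r,a'}$ with $\pi_r(a') > 0$.
In both cases $z_{r,a} = z_{r,a}^0 \, z_{M_{r,a}}$, so $q_{M,r} = o_r / z^0$.
By~\eqref{eq:ic} and~\eqref{eq:keep},
\[
o_r^A(s) \le z^A(s) = o_s^A(s) \qquad \text{for all } r, s \in \cS.
\]
Therefore $b_M(s) = s$ for all $s$, so $M$ is truthful, and $z_M[s] = o_s[s]/z^0 = z[s]/z^0$.
If dynamic IR is required, then~\eqref{eq:ir} gives $u_M^A = z^A / z^0 \ge 0$, so $M$ is admissible.
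\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that~\eqref{eq:lp} and the design problem attain the same set of objective values.
If $z$ is feasible for~\eqref{eq:lp}, then Lemma~\ref{lem:mech} gives an admissible and truthful mechanism $M$ with $z = (1, u_M^A, u_M^P)$.
This mechanism is IC, meets the IR requirement, and has value $\E z^P$.

Conversely, let $M$ be IC and meet the IR requirement.
The best response coincides with truthful reporting until its first lie.
If that lie occurs in continuation $N$ and state $s$, then the tie-breaking rule and~\eqref{eq:chain} give
\[
z_N^A(s) > q_{N,s}^A(s) \ge u_N^A(s).
\]
If a lie had positive probability, the best response would therefore be strictly better than truthful reporting, contrary to IC.
So it is truthful with probability $1$, and $\E z_M^i = \E u_M^i$ for $i \in \{A,P\}$.
By Lemma~\ref{lem:point}, $z_M$ is then feasible for~\eqref{eq:lp}, with value $\E u_M^P$.

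It follows that the two problems are infeasible together and unbounded together, and that otherwise an optimal solution of~\eqref{eq:lp} yields an optimal mechanism.

For the running time, expanding $z \in K_1$ creates a tree of $\sum_{k=0}^{T} (|\cS||\cA|)^k \le 2(|\cS||\cA|)^T$ payoff vectors.
After substituting for the $o_r$, each node contributes $O(|\cS|)$ variables and $O(|\cS|^2)$ linear constraints.
Up to sign, every coefficient is $0$, $1$, or an input parameter.
The LP can thus be solved in time $\poly(|\cS|^T, |\cA|^T, L)$.
The construction in Lemma~\ref{lem:mech} traverses the tree once, copying subtrees where needed.
Every number it outputs is a sum of at most $|\cA|+1$ coordinates of the solution, divided by another coordinate.
So the mechanism is also written down in time $\poly(|\cS|^T, |\cA|^T, L)$.
\end{proof}

\end{document}
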